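\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
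\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frE}{\mathfrak{E}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\mX}{\check{\mathfrak{X}}}
\newcommand{\oM}{\overline{\mathcal{M}}}

\begin{document}

\title{The Doran-Harder-Thompson correspondence for simple toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doran, Harder and Thompson predict that mirror symmetry exchanges Tyurin degenerations and Calabi-Yau fibrations. Barrott and Doran showed that the Gross-Siebert mirror of a simple toric $k$-Tyurin degeneration is fibred, and identified the fibres under a further simplicity hypothesis. We prove that this hypothesis always holds, construct the fibration on the whole mirror degeneration, and determine its base. We then prove the converse direction: every fibration of a simple toric degeneration is mirror to an orbifold $k$-Tyurin degeneration. For a fibration over $\PP^1$ this is a Tyurin degeneration in the usual sense whenever the mirrors of the total space and of the fibre are smooth.
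\end{abstract}

A Calabi-Yau variety can be broken into simpler pieces either by degenerating it or by fibring it. Doran, Harder and Thompson~\cite{DHT} proposed that mirror symmetry interchanges the two operations. The degenerations involved are the following.

\begin{dfn}
A \emph{$k$-Tyurin degeneration} is a proper flat family over a discrete valuation ring, with regular total space and trivial canonical bundle, whose closed fibre is a reduced snc divisor with deepest strata of codimension $k$ in that fibre. It is a \emph{Tyurin degeneration} if the closed fibre consists of two components meeting along a connected divisor. The \emph{orbifold} versions allow quotients of the local form $t=y_0\cdots y_j$ by finite diagonal groups; the closed fibre must still be reduced with normal components.

A \emph{fibration} of a projective family $\frY$ over $R=\CC[\![t]\!]$ is a morphism $f:\frY\to\frB$ to a projective $R$-scheme with $f_*\cO_\frY=\cO_\frB$. Its \emph{rank} is the relative dimension of $\frB$.
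\end{dfn}

\begin{conjecture}[\cite{DHT}]
The mirror of a Calabi-Yau variety with a Tyurin degeneration is fibred over $\PP^1$, with fibres mirror to the double locus. Conversely, the mirror of a Calabi-Yau variety fibred over $\PP^1$ has a Tyurin degeneration.
\end{conjecture}

The conjecture has been studied for $K3$ surfaces and for families of threefolds in~\cite{DHT}, for elliptic curves in~\cite{Kanazawa}, and for toric complete intersections in~\cite{DKY1}. Versions with higher dimensional base appear in~\cite{DKY2}. The closest work to ours is that of Barrott and Doran~\cite{BD}. They consider two-parameter families $\frX$ which join a $k$-Tyurin degeneration to a simple toric degeneration $\frX_\Delta$. Their main theorem says that a general smoothing of the mirror central fibre is fibred in codimension $k$. They exclude surfaces, and they assume that the closure $\frD$ of the deepest stratum is normal and transverse to the singular locus. The fibres are shown to be mirror to $\frD$ provided that $\frD$ is itself simple. They leave open whether this proviso is automatic, and they leave open the converse direction, noting that it needs control of the local structure of partial smoothings.

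We address both questions. The terms in the next two statements are defined in Sections~\ref{sec:local} and~\ref{sec:fibring}. The relative dimension is any $n\geq2$.

\begin{thm}[``Degenerations to fibrations'']\label{thm:A}
Let $\frX$ be a simple Calabi-Yau toric $k$-Tyurin degeneration, let $\Gamma$ be the dual complex of its snc fibre, and let $\mX\to\Spec R$ be a mirror of $\frX$.
\begin{enumerate}
\item The closure $\frD$ of each deepest stratum is a simple toric degeneration.
\item There is a fibration $f:\mX\to\frB$ of rank $k$, where $\frB$ is a flat deformation of the Stanley-Reisner scheme $\Proj\CC[\Gamma]$. If $\Gamma$ is a simplex then $\frB=\PP^k_R$.
\item Let $b$ be any section of $\frB$ passing through the open torus of the component of $\Proj\CC[\Gamma]$ labelled by $\frD$. Then $f^{-1}(b)$ is a simple toric degeneration mirror to $\frD$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\frD$. In particular its generic fibre may be an elliptic curve or an abelian variety.

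\begin{thm}[``Fibrations to degenerations'']\label{thm:B}
Let $\frX_\Delta$ and $\mX$ be a mirror pair of projective simple Calabi-Yau toric degenerations, and let $f:\mX\to\frB$ be a fibration of rank $k\geq1$. After a base change $t\mapsto t^N$, the family $\frX_\Delta$ is the diagonal of a projective two-parameter toric degeneration $\frX$ with the following properties.
\begin{enumerate}
\item The restriction of $\frX$ to $\CC(\!(t_0)\!)[\![t_1]\!]$ has a projective crepant modification, with the same generic fibre, which is an orbifold $k$-Tyurin degeneration.
\item The closure $\frD\subset\frX$ of a deepest stratum is a toric degeneration. The fibre of $f$ over a section through a general point of the corresponding component of $\frB_0$ is mirror to $\frD$, up to a finite covering of dual intersection complexes.
\item If $\frB=\PP^1_R$, the modification can be taken to be an orbifold Tyurin degeneration. If also the generic fibres of $\frX_\Delta$ and $\frD$ are smooth, it is a Tyurin degeneration, whose double locus is the generic fibre of $\frD$ or an \'etale double cover of it. This smoothness always holds for $n=2$. It holds for $n=3$ if the fibre in \textup{(ii)} is simple.
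\end{enumerate}
\end{thm}

There are two ingredients. The first is a local structure theorem for two-parameter families, Theorem~\ref{thm:local}. It extends the rigidity of divisorial deformations proved by Gross and Siebert~\cite{GS2} for one parameter, and follows their strategy. The local models are Cayley cones of Minkowski decompositions, as in the work of Altmann~\cite{Altmann}.

The second is Theorem~\ref{thm:lift}, which says that a base point free linear system on the central fibre lifts to every polarised smoothing to which its line bundle lifts. For smooth central fibres, results of this kind are due to Koll\'ar~\cite{Kollar} in the elliptic case and to Bakker et al.~\cite{Bakker} in general. From the latter we take the plan of combining unobstructedness of a pair, in the spirit of Ran~\cite{Ran}, with the vanishing of a restriction map on $H^{n-1,1}$. Here unobstructedness comes from a theorem of Felten~\cite{Felten}, which builds on~\cite{CLM,FFR}, and the vanishing comes from the Hodge-Riemann relations. The idea of attacking the conjecture by smoothing a pair is from~\cite{BD}.

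\subsubsection*{Comments on restrictions}

Firstly, the fibration in Theorem~\ref{thm:B} must be defined on the toric degeneration and not only on its generic fibre. This is the mirror of the compatibility built into the definition of a toric $k$-Tyurin degeneration, and we have not been able to remove it.

Secondly, our construction does not always remove the orbifold points. In the notation below, $\tau^1=[0,(1,2)]$ and $\Delta_1=[0,(1,0)]$ give the terminal singularity $\frac12(1,1,1,1)$. We do not know whether a regular model exists by other means in such cases.

Thirdly, ``mirror'' always refers to the discrete Legendre transform. We do not compute the mirror map of the fibres, and we do not discuss the gluing of Landau-Ginzburg models.

\section{From the central fibre outwards}\label{sec:local}

\subsection{Weights and local models}

Toric degenerations over $R$ are as in~\cite[Definition 4.1]{GS1}. Their central fibres are always taken to be polarised and, as in~\cite{GS3}, to have normal components. Let $\frX_\Delta$ be one, with central fibre $X_0$ and dual intersection complex $(B,\cP)$. A cell $\tau\in\cP$ is a lattice polytope with tangent lattice $N_\tau$. It labels a toric stratum $X_\tau$ of codimension $\dim\tau$, with open orbit $X_\tau^\circ$ and Newton polytope $\check\tau$.

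The discrete Legendre transform of $(B,\cP)$ has cells $\check\tau$, and its fan along $\check\tau$ is the normal fan of $\tau$. A toric degeneration with this dual intersection complex is \emph{mirror} to $\frX_\Delta$. Its strata are the polarised toric varieties $\PP_\tau$. The base change $t\mapsto t^N$ of $\frX_\Delta$ dilates the cells by $N$, which only rescales the polarisation of the mirror.

We call $\frX_\Delta$ \emph{Calabi-Yau} if $\omega_{X_0}\cong\cO_{X_0}$ and $H^1(\cO_{X_0})=0$. The first condition says that $B$ is orientable, and $H^i(\cO_{X_0})=H^i(B,\CC)$ \cite[Proposition 2.37, Theorem 2.39]{GS1}. So the property passes to the mirror.

A lattice polytope $\Pi$ is \emph{subordinate} to $\tau$ if the normal fan of $\tau$ refines that of $\Pi$. Each face of $\tau$ then determines a face of $\Pi$. We write $|\Pi|_\omega$ for the lattice length of the face determined by an edge $\omega$, and $d_\omega$ for the primitive vector along an oriented edge.

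\begin{dfn}
A \emph{weight} is a function $\ell$ from the edges of $\cP$ to $\NN$ such that $\sum\ell(\omega)d_\omega=0$ around each two-cell. Equivalently it is a choice, compatible with faces and up to translation, of polytopes $\tau^1$ subordinate to the cells $\tau$, with $|\tau^1|_\omega=\ell(\omega)$. Its \emph{rank} is $\max_\tau\dim\tau^1$. If $\ell(\omega)$ never exceeds the length of $\omega$, we write $\tau=\tau^0+\tau^1$ for the resulting Minkowski decomposition.
\end{dfn}

A nef line bundle on the mirror has a weight, namely its degree on the curves $\PP_\omega$. Its Newton polytope on $\PP_\tau$ is $\tau^1$.

For polytopes $\Pi_1,\dots,\Pi_s\subset N_\RR$, let $C(\Pi_1,\dots,\Pi_s)\subset N_\RR\oplus\RR^s$ be the cone generated by the $\Pi_i\times\{e_i\}$. The convex hull of these sets is the \emph{Cayley polytope}. Let $\tau=\tau^0+\tau^1$ be full dimensional, with inner normal fan $\Sigma$ in the dual lattice $M$, and let $\Delta_1,\dots,\Delta_q$ be subordinate to $\tau$. The associated \emph{model} is the toric variety
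\[V=U_{C(\tau^0,\tau^1,\Delta_1,\dots,\Delta_q)}\times\bA^r .\]
The duals of the $e_i$ give functions $t_0,t_1,u_1,\dots,u_q$, and we write $w_j$ for the coordinates on $\bA^r$. The map $(t_0,t_1)$ is flat, with reduced Gorenstein central fibre $V_0=\Spec\CC[\Sigma][u,w]$. Here $\CC[\Sigma]$ has basis $z^m$, $m\in M$, with $z^mz^{m'}=z^{m+m'}$ if $m$ and $m'$ lie in a common cone, and $z^mz^{m'}=0$ otherwise. The strata $V_{\tau'}$ of $V_0$ are labelled by the faces $\tau'\subset\tau$. Along the open stratum of an edge $\omega$ the model is
\begin{equation}\label{eq:node}
xy=h_\omega\,t_0^at_1^b,\qquad a=|\tau^0|_\omega,\quad b=|\tau^1|_\omega,\quad h_\omega=\prod_iu_i^{|\Delta_i|_\omega},
\end{equation}
where $x$ and $y$ are monomials of opposite degrees in $M$. We give $V$ the divisorial log structure of $t_0t_1=0$. It is log smooth and saturated over $\bA^2$ at the points of $V_0$ outside the sets $V_\omega\cap\{h_\omega=0\}$.

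Using $\tau$ in place of the pair $\tau^0,\tau^1$ gives a \emph{one-parameter model}, which is the restriction of $V$ to $t_0=t_1$.

\begin{rmk}\label{rmk:recognise}
Suppose that a proper flat family over $R$ has connected central fibre, is \'etale locally a one-parameter model, and has closed strata which are toric varieties stratified by their orbits. Then it is a toric degeneration, since the remaining conditions of~\cite[Definition 4.1]{GS1} are local and hold in the models. Its cells are the polytopes $\tau$ of the models, and its fans are those of the strata.
\end{rmk}

In any toric degeneration, the local equations $xy=h\,t^a$ define a divisor $Z_\omega=\operatorname{div}h$ on $X_\omega$ which contains no stratum. For a codimension one cell $\rho\supset\omega$, the monodromy number $\kappa_{\omega\rho}$ of $B$ is the degree of $Z_\omega$ on the curve $X_\rho$ \cite[\S3.3]{GS1}. The degeneration is \emph{simple} \cite[Definition 1.60]{GS1} if each $\tau$ admits positive dimensional polytopes $\Delta_1,\dots,\Delta_p$ subordinate to $\tau$ and $\check\Delta_1,\dots,\check\Delta_p$ subordinate to $\check\tau$, with $p\geq 0$, such that both Cayley polytopes are elementary simplices and
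\begin{equation}\label{eq:simple}
\kappa_{\omega\rho}=\sum_i|\Delta_i|_\omega\,|\check\Delta_i|_{\check\rho}\qquad\text{for all }\omega\subset\tau\subset\rho .
\end{equation}
In particular the $\Delta_i$ are simplices with primitive edges and independent tangent spaces, and so are the $\check\Delta_i$. The Legendre transform exchanges the two collections.

In the simple case $\bigcup_\omega Z_\omega$ meets $X_\tau^\circ$ in hypersurfaces $Z_1,\dots,Z_p$ with Newton polytopes $\check\Delta_i$. By~\cite[Theorem 2.6]{GS2} and its proof, the log space $X_0$ at a closed point $x\in X^\circ_\tau$ is \'etale locally the central fibre of a one-parameter model at its origin. The model is built from $\tau$ and those $\Delta_i$ with $x\in Z_i$, and $u_i$ cuts out $Z_i$.

We call the loci in $X_\tau^\circ$ on which $\{i:x\in Z_i\}$ is constant the \emph{fine strata}. They are smooth, and the one through $x$ corresponds to $0\times\bA^r$. Since the $\check\Delta_i$ have independent tangent spaces, $Z_1\cap\dots\cap Z_p$ meets $X_\tau^\circ$.

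\begin{rmk}\label{rmk:coordinates}
Functions which vanish at $x$ and have independent differentials along its fine stratum can be used as some of the coordinates $w_j$. Indeed, the substitution is an endomorphism of the complete local ring of the model which is surjective on the cotangent space, so it is an automorphism.
\end{rmk}

\subsection{Rigidity over two parameters}

Put $\Lambda=\CC[\![t_0,t_1]\!]$, $\cS=\Spec\Lambda$ and $\cT=\Spec\CC(\!(t_0)\!)[\![t_1]\!]$.

\begin{dfn}
A \emph{two-parameter toric degeneration} is a proper flat algebraic space $\frX\to\cS$ such that:
\begin{enumerate}
\item its restriction $\frX_\Delta$ to the diagonal $t_0=t_1$ is a toric degeneration;
\item with the divisorial log structures of $t_0t_1=0$, it is log smooth and saturated at the points of $X_0\setminus Z$, for a closed set $Z\subset X_0$ of codimension at least two containing no toric stratum.
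\end{enumerate}
It is simple, or Calabi-Yau, if $\frX_\Delta$ is. It is a \emph{toric $k$-Tyurin degeneration} if $\frX_\cT$ is a $k$-Tyurin degeneration.
\end{dfn}

This is the notion of~\cite{BD}, without the conditions imposed there on the components and on $\frD$. For the rest of this section $\frX_\Delta$ is simple. We write $\cM$ for its log structure on $X_0\setminus Z$, where $Z\supset\bigcup Z_\omega$.

Let $\ell$ be a weight bounded by the edge lengths. The stalk of $\oM$ along $X_\tau^\circ$ is the monoid dual to $C(\tau)$, and this cone is the diagonal slice of $C(\tau^0,\tau^1)$. The monoids dual to the cones $C(\tau^0,\tau^1)$ therefore form a sheaf $\oM^\ell$ with a map to $\oM$. Put
\[\cM^\ell=\oM^\ell\times_{\oM}\cM .\]
Charts for $\cM$ induce charts for $\cM^\ell$, and both have central fibre $\Spec\CC[\Sigma]$. So $\cM^\ell$ is log smooth and saturated over the closed point of $\cS$. We write $X_0^\ell$ for the resulting log space. The same formula applies to the truncations of $\frX_\Delta$.

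\begin{lem}\label{lem:weight}
The central fibre of a simple two-parameter toric degeneration is $X_0^\ell$ for a unique weight $\ell$, which we call its weight. Any $X_0^\ell$ is \'etale locally the central fibre of the model built from $\tau^0$, $\tau^1$ and the relevant $\Delta_i$.
\end{lem}

\begin{proof}
Consider the cone dual to the ghost stalk at a point of $X_\tau^\circ\setminus Z$. Its rays correspond to the branches of $t_0t_1=0$. The family is flat with reduced fibres, so each primitive ray generator maps to $(1,0)$ or $(0,1)$. Thus the cone has the form $C(\tau^0,\tau^1)$, and restricting to the diagonal gives $\tau^0+\tau^1=\tau$. These decompositions are compatible with generisation, so they define a weight.

A morphism of integral log structures on a scheme is the pullback of the induced morphism of ghost sheaves. Apply this to the restriction to the diagonal, first for $\frX$ and then for the model. This gives both statements.
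\end{proof}

\begin{dfn}\label{dfn:divisorial}
Let $A$ be an Artinian local $\Lambda$-algebra with residue field $\CC$. A \emph{divisorial deformation} of $X_0^\ell$ over $A$ is a flat deformation, with a log smooth lifting of the log structure off $Z$, which satisfies the following condition. \'Etale locally near each point of each $X_\omega^\circ$, including points of $Z$, there are regular functions $x,y,h$, and off $Z$ there are lifts $\tilde x,\tilde y$ of $x,y$ to the log structure, such that $\tilde x,\tilde y$ represent the two standard generators of the ghost sheaf and $\tilde x\tilde y=h\,t_0^at_1^b$.
\end{dfn}

By~\eqref{eq:node} the models give divisorial deformations. Locally there are no others.

\begin{lem}\label{lem:rigid}
Let $W_0$ be affine and \'etale over both $X_0^\ell$ and $V_0$, as in Lemma~\ref{lem:weight}, and let $W_A$ denote the deformation induced by $V$. Let $A'\to A$ be a small extension with kernel $\CC\epsilon$. Then every divisorial lifting $W'$ of $W_A$ to $A'$ is isomorphic, as a lifting, to $W_{A'}$.
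\end{lem}

\begin{proof}
Write $U=W_0\setminus Z$, and $W_{\tau'}$ for the preimage of $V_{\tau'}$. Let $\Omega_i$ be the set of edges with $|\Delta_i|_\omega\neq0$. By simplicity these sets are disjoint, $h_\omega=u_i$ for $\omega\in\Omega_i$, and $h_\omega=1$ for all other edges.

\emph{Step 1: the underlying schemes.} The two flat liftings differ by a section of the sheaf $T^1_{W_0}$. It vanishes on $U$, because log smooth liftings are locally unique \cite[(3.14)]{Kato}. The sheaf $T^1_{V_0}$ is equivariant for the connected group $(N\otimes\GG_m)\times\GG_a^{q+r}$, whose orbits are the open strata. So the associated points of $T^1_{W_0}$ are generic points of strata, and these lie in $U$. Hence the section vanishes, and we identify the underlying schemes.

Let $\Theta$ be the sheaf of derivations of $W_0$. On $U$ the relative log derivations form a locally free subsheaf $\Theta^{\log}\subset\Theta$. Locally on $U$ there are isomorphisms between the two log liftings. Their underlying maps are $1+\epsilon\xi_\alpha$, with $\xi_\alpha\in\Theta$ and $\xi_\alpha-\xi_\beta\in\Theta^{\log}$. It suffices to find $\xi\in\Gamma(W_0,\Theta)$ with all $\xi-\xi_\alpha\in\Theta^{\log}$. For then we can correct the local isomorphisms to have underlying map $1+\epsilon\xi$, and they glue because they are determined by their underlying maps.

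\emph{Step 2: detecting log derivations.} Any derivation $\xi$ preserves the strata. In the notation of~\eqref{eq:node} put
\[\lambda_\omega(\xi)=\Big(\frac{\xi x}{x}+\frac{\xi y}{y}-\frac{\xi h_\omega}{h_\omega}\Big)\Big|_{W_\omega}.\]
At the generic points of $W_\omega$, the derivation $\xi$ lies in $\Theta^{\log}$ exactly when $\lambda_\omega(\xi)=0$. As $U$ is reduced and Cohen-Macaulay, it follows that $\Theta^{\log}$ is the common kernel of the $\lambda_\omega$ on $U$.

On the component $W_v$ we have $\xi z^m=\langle m,\nu_v\rangle z^m$ for some $\nu_v\in N\otimes\cO_{W_v}$. If $\omega$ runs from $v$ to $v'$, then on $W_\omega$
\begin{equation}\label{eq:nu}
\nu_v-\nu_{v'}=\big(\lambda_\omega(\xi)+\xi h_\omega/h_\omega\big)\,d_\omega .
\end{equation}
Sum this around a two-face $\sigma$. The corresponding face of $\Delta_i$ closes up, so the $d_\omega$ with $\omega\in\Omega_i$ sum to zero. We obtain
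\begin{equation}\label{eq:balance}
\sum_{\omega\subset\sigma}\lambda_\omega\, d_\omega=0\quad\text{on }W_\sigma .
\end{equation}
The $\lambda_\omega(\xi_\alpha)$ glue to rational functions $\lambda_\omega$ on $W_\omega$ satisfying~\eqref{eq:balance}. We must show that they come from a global derivation.

\emph{Step 3: $h_\omega\lambda_\omega$ is regular.} Since $W_\omega$ is normal and $Z$ contains no stratum, it is enough to work near a point of the open stratum. Take $x',y',h'$ for $W'$ as in Definition~\ref{dfn:divisorial}. Over $A$ the sections $\tilde x',\tilde y'$ differ from $\tilde x,\tilde y$ by units defined off $Z$. These units extend across $Z$, so we may rescale to arrange that
\[x'=x+\epsilon p_1,\qquad y'=y+\epsilon p_2,\qquad h'=h_\omega+\epsilon p_3\]
with the $p_j$ regular, and that a local isomorphism sends $\tilde x$ to $(1+\epsilon c_1)\tilde x'$ and $\tilde y$ to $(1+\epsilon c_2)\tilde y'$. Then
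\[\xi_\alpha x=c_1x+p_1,\qquad \xi_\alpha y=c_2y+p_2,\qquad \xi_\alpha h_\omega=(c_1+c_2)h_\omega+p_3 .\]
Thus $p_1\in(x)$ and $p_2\in(y)$, and $\lambda_\omega=p_1/x+p_2/y-p_3/h_\omega$. This proves the claim.

\emph{Step 4: removing the poles.} For $\omega\in\Omega_i$ let $a_\omega$ be the restriction of $u_i\lambda_\omega$ to $W_\omega\cap\{u_i=0\}$. By~\eqref{eq:balance} we have $\sum a_\omega d_\omega=0$ on $W_\sigma\cap\{u_i=0\}$, the sum being over the edges of $\sigma$ in $\Omega_i$. The face of $\Delta_i$ determined by $\sigma$ is a point, a segment or a triangle. So there are zero, two or three such edges, and the only linear relation among their directions is $\sum d_\omega=0$. Hence the $a_\omega$ agree on $W_\sigma\cap\{u_i=0\}$.

Now let $\tau'$ be any face. The normal cones of its edges in $\Omega_i$ subdivide the codimension one skeleton of the normal fan of a simplex, which is connected through codimension one. So any two of these edges are linked by a chain of two-faces of $\tau'$, and their $a_\omega$ agree on $W_{\tau'}\cap\{u_i=0\}$. The strata are cut out by monomial ideals, so functions which agree on pairwise intersections glue. Therefore the $a_\omega$ are restrictions of one function $a_i$ on $W_0$. After adding $\lambda_\omega(\sum a_i\partial_{u_i})$ to $\lambda_\omega$, we may assume that every $\lambda_\omega$ is regular.

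\emph{Step 5: regular solutions.} We claim that every regular solution of~\eqref{eq:balance} comes from a derivation killing $u$ and $w$. This is the surjectivity of a map of coherent sheaves, so we may check it on $V_0$, in each degree $m\in M$.

Let $\tau_m$ be the face on which $m$ is minimal. Then $z^m\neq0$ on $V_{\tau'}$ exactly when $\tau'\subset\tau_m$. A solution of degree $m$ has the form $\lambda_\omega=c_\omega z^m$ with $c_\omega\in\CC[u,w]$, and~\eqref{eq:balance} says that $(c_\omega d_\omega)$ is a cellular cocycle on $\tau_m$. As $\tau_m$ is contractible, $c_\omega d_\omega=n_v-n_{v'}$ for some $n_v\in N\otimes\CC[u,w]$. Put $\nu_v=z^mn_v$ for $v\in\tau_m$ and $\nu_v=0$ otherwise. For two vertices of a face $\tau'\subset\tau_m$, the difference $n_v-n_{v'}$ is tangent to $\tau'$, so it acts trivially on $V_{\tau'}$. Hence the $\nu_v$ glue to a derivation, and by~\eqref{eq:nu} it has the required image.
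\end{proof}

So divisorial liftings exist \'etale locally and are locally unique. Their automorphisms form the coherent sheaf $j_*\Theta^{\log}$, where $j$ is the inclusion of $X_0\setminus Z$. We denote this sheaf by $\Theta^{\log}$ too. As usual, liftings are then obstructed in $H^2(\Theta^{\log})$ and form a torsor under $H^1(\Theta^{\log})$. In particular they exist and are unique on affine open sets.

\begin{thm}\label{thm:local}
The truncations of a simple two-parameter toric degeneration are divisorial deformations of $X_0^\ell$. Any proper flat $\frX\to\cS$ whose truncations form a compatible system of divisorial deformations is, at each closed point $x\in X_\tau^\circ$, \'etale locally isomorphic over $\cS$ to the model built from $\tau^0$, $\tau^1$ and the $\Delta_i$ with $x\in Z_i$. The isomorphism respects the labels of the strata.
\end{thm}

\begin{proof}
Near a point of $X_\omega^\circ$ the central fibre is \'etale locally $\{xy=0\}\times W$, with $W$ smooth, affine and connected. So the formal completion of $\frX$ is given by $xy=F$ for some $F\in\cO(W)[\![t_0,t_1]\!]$. At a closed point of $W\setminus Z$, log smoothness gives a second presentation $x'y'=t_0^at_1^b$ of the complete local ring. The singular scheme of $\frX\to\cS$ is cut out both by $(x,y,F)$ and by $(x',y',t_0^at_1^b)$. So the quotient of $\widehat\cO_W[\![t_0,t_1]\!]$ by $F$ is a flat $\Lambda/(t_0^at_1^b)$-algebra with closed fibre $\widehat\cO_W$, which forces $(F)=(t_0^at_1^b)$ there. Comparing coefficients gives $F=h\,t_0^at_1^b$, with $h$ regular on all of $W$ and invertible off $Z$. Off $Z$ the functions $x,y$ are invertible where $t_0t_1\ne0$, and they generate the ideal $(x',y')$. So they agree with $x',y'$ up to units and order. This is the condition of Definition~\ref{dfn:divisorial}.

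For the second statement, Lemmas~\ref{lem:weight} and~\ref{lem:rigid} give compatible isomorphisms with the model to all orders, hence an isomorphism of complete local $\Lambda$-algebras. Artin approximation over the excellent ring $\Lambda$ (\cite[Corollary 2.6]{Artin}, \cite{Popescu}) gives a common \'etale neighbourhood. If we approximate to high enough order, the components of the central fibre keep their labels.
\end{proof}

The same proofs work with one parameter, where they recover results of~\cite[\S2]{GS2}. We use that case for the mirror.

\subsection{The partial degeneration}

Let $\frX$ be a simple two-parameter toric degeneration whose weight has rank $k$. For each cell put
\[\sigma_\tau=C(\tau^1,\Delta_1,\dots,\Delta_p).\]
We call its face $C(\tau^1)$ \emph{vertical} and its face $C(\Delta_1,\dots,\Delta_p)$ \emph{horizontal}. The horizontal face is simplicial.

\begin{cor}\label{cor:charts}
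The family $\frX_\cT$ is covered by \'etale charts modelled, up to smooth factors, on the toric varieties of faces of the $\sigma_\tau$. The strata of its closed fibre correspond in these charts to the faces of $\tau^1$, and the deepest have codimension $k$. The total space $\frX_\cT$ is regular if and only if every $\sigma_\tau$ is unimodular.
\end{cor}

\begin{proof}
By properness the charts of Theorem~\ref{thm:local} cover $\frX$. Inverting $t_0$ deletes $\tau^0$ from the cone of the model. Every orbit closure of the model contains the origin, so the chart meets every orbit on which $t_0\neq0$ and $t_1=0$. Finally, $\sigma_\tau$ itself occurs, at a point of $X_\tau^\circ\cap Z_1\cap\dots\cap Z_p$.
\end{proof}

In the same way, a family with one-parameter models has smooth generic fibre exactly when the horizontal cones of its models are unimodular.

For a cell with $\dim\tau^1=k$, let $\bar\tau$ and $\bar\Delta_i$ be the projections of $\tau$ and $\Delta_i$ along the tangent space of $\tau^1$.

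\begin{thm}\label{thm:D}
The deepest strata of the closed fibre of $\frX_\cT$ correspond to the connected components $\cP_\frD$ of the poset $\{\tau:\dim\tau^1=k\}$. The closure $\frD$ of such a stratum is a toric degeneration over $\CC[\![t_0]\!]$, with strata $X_\tau$ and cells $\bar\tau$ for $\tau\in\cP_\frD$. Its local models are built from $\bar\tau$ and the $\bar\Delta_i$. If $\frX_\cT$ is regular, then $\frD$ is simple.
\end{thm}

\begin{proof}
In a chart at a point of $X_\tau^\circ$, the closure of the union of the deepest strata is empty unless $\dim\tau^1=k$. In that case it is the orbit closure of $C(\tau^1)$. The image of the cone of the model in the quotient by the span of $C(\tau^1)$ is the Cayley cone of $\bar\tau$ and the relevant $\bar\Delta_i$. So this orbit closure is a one-parameter model, and in particular it is normal. Its central fibre is the union of the $V_{\tau'}$ with $\tau'^1=\tau^1$. The connected components of a proper $\CC[\![t_0]\!]$-space correspond to those of its central fibre. Together with Remark~\ref{rmk:recognise}, this gives all but the last statement.

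Let $\tau\in\cP_\frD$ and let $\bar\omega$ be an edge of $\bar\tau$. By~\eqref{eq:node}, the divisor $Z_{\bar\omega}$ of $\frD$ restricts to $\sum_i|\bar\Delta_i|_{\bar\omega}Z_i$ on $X_\tau^\circ$. The same holds on $X_\tau$, because neither side contains a stratum. Taking degrees on the toric curves of $X_\tau$ gives~\eqref{eq:simple} for $\frD$, with the polytopes $\bar\Delta_i$ and $\check\Delta_i$.

If $\frX_\cT$ is regular then $\sigma_\tau$ is unimodular. So is its quotient $C(\bar\Delta_1,\dots,\bar\Delta_p)$ by the vertical face, and $\dim\bar\Delta_i=\dim\Delta_i$. Hence the Cayley polytope of the $\bar\Delta_i$ is an elementary simplex. That of the $\check\Delta_i$ is unchanged, so $\frD$ is simple.
\end{proof}

This proves Theorem~\ref{thm:A}(i).

\section{Logarithmic deformation of linear systems}

We use the language of log toroidal families from~\cite{FFR}. Our models are log toroidal, and so are their products with the log scheme $(\bA^1,0)$. We need two results from the literature.

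\begin{thm}[{\cite[Theorem 1.8.1]{Felten}}]\label{thm:Felten}
Let $Q$ be a sharp toric monoid. Let $W_0$ be a proper log toroidal family over $\Spec(Q\to\CC)$ with trivial log canonical sheaf, and let $H_0$ be a line bundle on it. Fix a log toroidal system of deformations, that is, compatible log toroidal deformations to all orders over $\CC[\![Q]\!]$ of the members of an affine cover, isomorphic on overlaps. Then the deformations of $(W_0,H_0)$ which are locally isomorphic to the given ones are unobstructed.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{FFR}}]\label{thm:FFR}
For a proper log toroidal family over $\Spec(\NN\to\CC[t]/(t^{m+1}))$, where $1\mapsto t$, the cohomology groups of the sheaves of reflexive relative log forms are free and commute with base change.
\end{thm}

By Lemma~\ref{lem:rigid}, divisorial deformations form such a system, both for $Q=\NN$ and for $Q=\NN^2$.

In this section $Q=\NN$, and $Y_0$ is a positive simple toric log Calabi-Yau space in the sense of~\cite{GS1}, for instance the central fibre of a simple toric degeneration. It has the one-parameter local models of Section~\ref{sec:local}. We assume that $\omega_{Y_0}\cong\cO_{Y_0}$ and $H^1(\cO_{Y_0})=0$, and we fix an ample line bundle $H_0$. All deformations of $Y_0$ are divisorial.

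\begin{thm}\label{thm:lift}
Let $L_0$ be a globally generated line bundle on $Y_0$, and let $(Y_A,H_A,L_A)$ be a deformation of $(Y_0,H_0,L_0)$ over an Artinian local $R$-algebra $A$, or over $A=R$. Then $H^0(Y_A,L_A)\to H^0(Y_0,L_0)$ is surjective.
\end{thm}

The group $H^1(L_0)$ need not vanish, for example when the fibres of the map defined by $L_0$ are degenerate abelian varieties.

\subsection{Unobstructedness of pairs}

Let $E_0$ be a general member of a base point free linear system on $Y_0$, with normal bundle $\cN_0$. By Bertini's theorem it is transverse to the fine strata. By Remark~\ref{rmk:coordinates} we may then take its equation, or that of any deformation of it, to be the coordinate $w_1$.

\begin{lem}\label{lem:pairs}
Deformations of $(Y_0,H_0,E_0)$ are unobstructed. For any line bundle $L_0$, deformations of $(Y_0,H_0,L_0)$ are unobstructed.
\end{lem}

\begin{proof}
The map $\Theta^{\log}\to\cN_0$ is onto, because $\partial_{w_1}$ is a log derivation. Hence liftings of the pair $(Y,E)$ exist and are unique on affine open sets.

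Given a deformation $(Y_A,E_A)$, let $P_A$ be the blow-up of $Y_A\times\PP^1$ along $E_A\times0$. Give it the log structure pulled back from $Y_A$, together with that of the strict transforms $D_A$ and $D_A'$ of $Y_A\times0$ and $Y_A\times\infty$. Locally $P_A$ is a model times $\bA^1$ or $(\bA^1,0)$, so it is log toroidal. The centre has codimension two and lies in exactly one boundary divisor, so the log canonical sheaf of $P_0$ is trivial. Performing this construction over an affine cover of $Y_0$ gives a log toroidal system of deformations of $P_0$. Theorem~\ref{thm:Felten} applies to this system and the pullback of $H_0$.

Conversely, let $P_A$ be any deformation of this type. The local isomorphisms preserve the horizontal boundary, so the divisor $D_A$ is globally defined. With the vertical part of the log structure it is a divisorial deformation of $D_0\cong Y_0$, and the line bundle restricts to it. The exceptional divisor $G_0$ is a $\PP^1$-bundle over $E_0$, and its normal bundle has degree $-1$ on the fibres. This bundle has no cohomology, so $G_0$ lifts uniquely to a relative Cartier divisor $G_A$. Then $G_A\cap D_A$ is a deformation of $E_0$.

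The second construction is left inverse to the first. So the deformation functor of $(Y_0,H_0,E_0)$ is a retract of an unobstructed functor, and is unobstructed.

For the last statement, choose $m$ such that $L_0\otimes H_0^m$ is globally generated and has no $H^1$. A general section then lifts to any deformation $(Y_A,H_A,L_A)$ and defines a divisor $E_A$. Lift $(Y_A,H_A,E_A)$ to $A'$ and put $L_{A'}=\cO(E_{A'})\otimes H_{A'}^{-m}$.
\end{proof}

\subsection{The first order obstruction}

\begin{lem}\label{lem:hodge}
Let $Y$ be a complex projective $n$-fold with quotient singularities and $\omega_Y\cong\cO_Y$. Let $H$ be ample, and let $i:E\hookrightarrow Y$ be a nef Cartier divisor with quotient singularities. Suppose that $H$ and $\cO(E)$ extend to the first order deformation given by $v\in H^1(T_Y)$. Then the image of $v$ in $H^1(\cO_E(E))$ is zero.
\end{lem}

\begin{proof}
The Hodge decomposition by reflexive forms, the hard Lefschetz theorem and the Hodge-Riemann relations hold for projective varieties with quotient singularities (see~\cite{Steenbrink}). Contraction with the volume form identifies $T_Y\to\cO_E(E)$ with the restriction of $(n-1)$-forms to $E$. It takes $v$ to a class $\alpha\in H^{n-1,1}(Y)$, and we must show that $i^*\alpha=0$. Put $h=c_1(H)$ and $e=c_1(\cO(E))$. The hypotheses say that $\alpha h=\alpha e=0$.

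By hard Lefschetz on $E$ we have $i^*\alpha=h\beta$ with $\beta\in H^{n-2,0}(E)$. The class $\gamma=i_*\beta\in H^{n-1,1}(Y)$ is primitive, since $h\gamma=i_*i^*\alpha=\alpha e=0$. Put $c=(\sqrt{-1})^{n-2}(-1)^{(n-2)(n-3)/2}$. The Hodge-Riemann relations on $E$ give $c\int_E\beta\bar\beta a>0$ for every ample class $a$, unless $\beta=0$. As $e$ is nef,
\[c\int_Y\gamma\bar\gamma=c\int_E\beta\bar\beta e\geq0 .\]
The Hodge-Riemann constant for primitive classes of type $(n-1,1)$ is $-c$, because $n(n-1)/2-(n-2)(n-3)/2=2n-3$ is odd. So the left side is negative unless $\gamma=0$. Hence $\gamma=0$. Then $\int_E\beta\bar\beta h=\int_Y\alpha\bar\gamma=0$, and so $\beta=0$.
\end{proof}

\begin{lem}\label{lem:first}
Let $L_0$ be globally generated and $E_0\in|L_0|$ general. If $H_0$ and $L_0$ extend to the first order deformation given by $v\in H^1(Y_0,\Theta^{\log})$, then the image of $v$ in $H^1(\cN_0)$ is zero.
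\end{lem}

\begin{proof}
Lemma~\ref{lem:pairs} and Grothendieck's existence theorem give a projective deformation $(\frY,\cH,\frE)$ over $R$. By the same lemma, $(Y_0,H_0,L_0)$ has a versal deformation over a power series ring $R[\![s_1,\dots,s_d]\!]$. Suppose that $(\frY,\cH,\cO(\frE))$ is induced by $s_j\mapsto a_j(t)$, and that the given first order deformation is induced by $t\mapsto0$, $s_j\mapsto c_j\epsilon$. Then $s_j\mapsto a_j(t)+c_j\epsilon$ gives a projective family $\frY'$ over $R[\epsilon]$. Both line bundles extend to it, and it restricts to $v$ modulo $t$.

Let $o\in H^1(\frE,\cO_\frE(\frE))$ be the obstruction to lifting $\frE$ to $\frY'$. By the local models, $\frY'$ is a locally trivial deformation of $\frY$, and the generic fibres of $\frY$ and $\frE$ have quotient singularities. The generic fibre of $\frE$ is nef because $E_0$ is. Identify an algebraic closure of $\CC(\!(t)\!)$ with $\CC$ and apply Lemma~\ref{lem:hodge}. It shows that $o$ is torsion.

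On the other hand $\frE$ is log toroidal, and $\cO_\frE(\frE)\cong\omega_{\frE/R}$ is its sheaf of top degree log forms. By Theorem~\ref{thm:FFR} and the theorem on formal functions, its $H^1$ is a free $R$-module. So $o=0$. Reducing modulo $t$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
First let $A$ be Artinian. We show by induction on its length that a general $E_0\in|L_0|$ lifts to a relative divisor $E_A\subset Y_A$. Any such lift has $\cO(E_A)\cong L_A$, since $H^1(\cO_{Y_0})=0$.

Let $A'\to A$ be a small extension and suppose that $E_A$ is given. By Lemma~\ref{lem:pairs}, the triple $(Y_A,H_A,E_A)$ has some lifting to $A'$. Its underlying deformation differs from $Y_{A'}$ by a class $v\in H^1(\Theta^{\log})$. Changing a lifting by $v$ changes the obstruction to lifting a line bundle or a Cartier divisor by the corresponding first order obstruction of $v$. Both $H_A$ and $L_A$ extend to both liftings, so Lemma~\ref{lem:first} applies to $v$. Hence $E_A$ lifts to $Y_{A'}$.

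Thus general sections of $L_0$ lift, and they span $H^0(L_0)$. The case $A=R$ follows from the theorem on formal functions, since the modules $H^0(L_{R/t^m})$ have finite length and so satisfy the Mittag-Leffler condition.
\end{proof}

\section{Fibring the mirror}\label{sec:fibring}

Let $\frX$ be a simple Calabi-Yau two-parameter toric degeneration whose weight $\ell$ has rank $k$. Gluing the $\PP_\tau$ along the toric inclusions gives the \emph{vanilla} mirror central fibre, which has a positive log structure by~\cite[Theorem 5.2]{GS1}. The polytopes $\tau$ and $\tau^1$ define line bundles $H_0$ and $L_0$ on it, and $H_0$ is ample.

\begin{dfn}
A \emph{mirror of $\frX$} is a toric degeneration $\mX$ mirror to $\frX_\Delta$, together with line bundles $\cH$ and $\cL$. We require that the central fibre $(\check X_0,H_0,L_0)$ is the vanilla triple, or is obtained from it by varying the gluing data in an irreducible family.
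\end{dfn}

Mirrors exist by Lemma~\ref{lem:pairs}. If $H^2(B,\CC)=0$, the line bundles extend to every smoothing, in particular to the canonical one of~\cite{GS3}. For $K3$ surfaces their presence is a lattice polarisation.

We first describe the fibres of an arbitrary fibration $f:\mX\to\frB$ for which the weight of $f^*\cO(1)$ is proportional to $\ell$. Here the gluing data are unrestricted. The base is flat over $R$, and $\frB_0$ is reduced because $\cO_{\frB_0}\subset f_*\cO_{\check X_0}$. On each stratum $f$ factors as
\[\PP_\tau\to\PP_{\tau^1}\to\frB_0,\]
where the first map is toric with connected fibres and the second is finite. So $f$ has rank $k$. For $\tau\in\cP_\frD$ the second map has image a component $\frB_\frD$ of $\frB_0$, and some degree $e$ onto it. Neither depends on $\tau$, as $\cP_\frD$ is connected.

Call a point $b_0\in\frB_\frD$ \emph{good} if $\frB_0$ is smooth there and the restriction of $f$ to every fine stratum is submersive at all points over $b_0$. A general point is good, by generic smoothness.

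\begin{lem}\label{lem:fibre}
Let $b$ be a section of $\frB$ through a good point of $\frB_\frD$. Then $\frF=f^{-1}(b)$ is a toric degeneration, and it meets $\PP_\tau^\circ$ exactly when $\tau\in\cP_\frD$. Its dual intersection complex is an $e$-sheeted covering of the Legendre transform of that of $\frD$. In particular $\frF$ is simple if and only if $\frD$ is.
\end{lem}

\begin{proof}
By Remark~\ref{rmk:coordinates}, local equations for $b$ pull back to $k$ of the coordinates $w_j$. So $\frF$ has the same local models as $\mX$, with $r$ lowered by $k$. Along $\PP_\tau^\circ$ the polytope of the model is $\check\tau$.

Submersivity shows that $\frF$ meets $\PP_\tau^\circ$ only if $\dim\tau^1=k$. The central fibre of $\frF$ is connected, so only the cells of $\cP_\frD$ occur. For such a cell, submersivity also shows that $b_0$ has $e$ distinct preimages in $\PP_{\tau^1}$, all in the open torus. The fibre of $\PP_\tau$ over each of them is the toric variety $\PP_{\bar\tau}$.

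By Remark~\ref{rmk:recognise}, $\frF$ is a toric degeneration. It has one cell $\check\tau$ for each $\tau\in\cP_\frD$ and each of the $e$ preimages, and the fan along this cell is the normal fan of $\bar\tau$. An inclusion of cells in $\cP_\frD$ identifies the two sets of preimages. By Theorem~\ref{thm:D} this describes a covering of the Legendre transform of the complex of $\frD$. Simplicity is invariant under coverings and under the Legendre transform.
\end{proof}

Recall that $\CC[\Gamma]$ is the inverse limit, over the simplices of $\Gamma$, of the polynomial rings on their vertices.

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) and (iii)]
By Corollary~\ref{cor:charts} every $\sigma_\tau$ is unimodular, so every $\tau^1$ is a standard simplex.

We begin by recovering $\Gamma$ from the weight. Along $X_\tau^\circ$, the orbit closure of $C(\tau^1)$ determines a stratum of the snc fibre. The faces of $\tau^1$ determine the strata containing it, and these are distinct by the snc condition. This identifies $\tau^1$ with a simplex of $\Gamma$, compatibly with faces. The closure in $\frX$ of the stratum of a simplex $\delta$ meets $X_0$ in the union of the $X_\tau$ with $\delta\subset\tau^1$. This closure is irreducible and proper over $\CC[\![t_0]\!]$, so its central fibre is non-empty and connected. Therefore
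\begin{equation}\label{eq:connected}
\{\tau\in\cP:\delta\subset\tau^1\}\ \text{ is non-empty and connected for each simplex $\delta$ of $\Gamma$.}
\end{equation}

A section of $L_0^d$ is a compatible collection of sections on the $\PP_\tau$. The space $H^0(\PP_\tau,L_0)$ has a basis of monomials labelled by the vertices of $\tau^1$. Restriction to a smaller stratum takes a monomial to a non-zero multiple of the monomial with the same label if there is one, and to zero otherwise. By~\eqref{eq:connected}, $H^0(L_0)$ is a direct sum over the vertices $v$ of $\Gamma$ of spaces of dimension at most one.

For the vanilla triple each summand has dimension one. In a family of gluing data, the Artinian neighbourhoods of the vanilla point give divisorial deformations with $t=0$. Theorem~\ref{thm:lift} then shows that $h^0(L_0)$ is constant near that point. By upper semicontinuity it is at least the number of vertices at every point of an irreducible family. So in all cases each summand has a generator $\vartheta_v$.

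The $\vartheta_v$ with $v\in\tau^1$ restrict to homogeneous coordinates on the projective space $\PP_{\tau^1}$. Hence $L_0$ is globally generated, and by~\eqref{eq:connected}
\[\bigoplus_{d\geq0}H^0(\check X_0,L_0^d)=\varprojlim_\tau\CC[\vartheta_v:v\in\tau^1]=\CC[\Gamma].\]
By Theorem~\ref{thm:lift}, applied to each power of $L_0$, the bundle $\cL$ is globally generated and $\bigoplus_dH^0(\mX,\cL^d)$ is a flat $R$-algebra with reduction $\CC[\Gamma]$. Let $\frB$ be its $\Proj$. The induced map $f$ is a fibration. If $\Gamma$ is a $k$-simplex, the algebra is a polynomial ring on lifts of the $k+1$ sections $\vartheta_v$. This proves (ii).

For $\tau\in\cP_\frD$ the map $\PP_{\tau^1}\to\frB_\frD$ is an isomorphism, so $e=1$. Since $\sigma_\tau$ is unimodular, the edge vectors at one vertex of each of $\tau^1,\Delta_1,\dots,\Delta_p$ together form part of a basis of $N_\tau$. In the resulting coordinates on $\PP_\tau^\circ$, the map $f$ is the projection to the first $k$ coordinates. The $i$th log singular hypersurface has Newton polytope $\Delta_i$, so it is given by an affine linear equation in its own set of the remaining coordinates. Hence every point of the open torus of $\frB_\frD$ is good. Now (iii) follows from Lemma~\ref{lem:fibre} and Theorem~\ref{thm:D}.
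\end{proof}

\section{Splitting the Calabi-Yau}

\begin{thm}\label{thm:exist}
Let $\frX_\Delta$ be a projective simple Calabi-Yau toric degeneration and $\ell$ any weight. After a base change $t\mapsto t^N$, it is the diagonal of a projective two-parameter toric degeneration of weight $\ell$ with trivial canonical bundle.
\end{thm}

\begin{proof}
After base change $\ell$ is bounded by the edge lengths, so $X_0^\ell$ is defined. With the log structures $\cM^\ell$, the truncations of $\frX_\Delta$ are divisorial deformations of $X_0^\ell$ over the quotients of $\Lambda/(t_0-t_1)$. Fix an ample line bundle on $\frX_\Delta$. By Theorem~\ref{thm:Felten} with $Q=\NN^2$, the polarised divisorial deformations of $X_0^\ell$ have a versal family over a power series ring $\Lambda[\![s_1,\dots,s_d]\!]$. The completion of $\frX_\Delta$ is induced by a map from this ring to $\Lambda/(t_0-t_1)$.

Lift that map to a $\Lambda$-algebra map to $\Lambda$, and algebraise. We obtain a projective $\frX\to\cS$ with diagonal $\frX_\Delta$. By Theorem~\ref{thm:local} it is log smooth and saturated off $Z$. Its canonical bundle is trivial on $X_0$, and hence trivial because $H^1(\cO_{X_0})=0$.
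\end{proof}

It remains to improve the singularities of $\frX_\cT$. The horizontal toric divisors in the charts of Corollary~\ref{cor:charts} are not globally defined, so we subdivide only at vertical lattice points.

We recall some facts about the star subdivision at a primitive vector $v$ \cite[\S11.1]{CLS}. It makes the divisor $D_v$ $\QQ$-Cartier, with $-D_v$ relatively ample. It is therefore $\Proj\bigoplus_m\mathfrak a_m$, where $\mathfrak a_m$ is the ideal of functions whose valuation along $v$ is at least $m$. Strict transforms of $\QQ$-Cartier divisors remain $\QQ$-Cartier.

Suppose that $v$ is a lattice point in the relative interior of a face of $\tau^1$. Its valuation is centred at the generic point of the corresponding stratum. There the toric boundary is just the closed fibre, so the valuation is the monomial valuation given by $v$ for the divisorial log structure. It does not depend on the chart. Suppose we choose a set of such points in every chart, compatibly on overlaps, with no two in a common cone of the current subdivision. Then the ideals $\mathfrak a_m$ descend, and the star subdivisions glue to a projective modification.

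\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\ell$ be a multiple of the weight of $f^*\cO(1)$ for which the barycentre of every $\tau^1$ is a lattice point. It has rank $k$. Take $\frX$ from Theorem~\ref{thm:exist}. Part (ii) follows from Theorem~\ref{thm:D} and Lemma~\ref{lem:fibre}, and it holds equally for any proportional weight.

\emph{Proof of (i).} For $j=k,k-1,\dots,0$ in turn, take the star subdivision at the barycentres of all $j$-dimensional faces of $\tau^1$. At stage $j$, the vertical part of any cone is the join of at most one face of $\tau^1$, of dimension at most $j$, with barycentres of larger faces. So no cone contains two of the chosen points. We obtain a projective modification of $\frX_\cT$ which does not change the generic fibre.

At the end every vertical divisor is $\QQ$-Cartier. Each cone is therefore an iterated pyramid over a horizontal cone, and so it is simplicial. All ray generators lie in the Cayley polytope, so the modification is crepant. The function $t_1$ has order one along each vertical ray, so the closed fibre is reduced. The divisors used at a given stage are disjoint in each chart, so the components are normal. The largest vertical cones have $k+1$ rays. This is an orbifold $k$-Tyurin degeneration.

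\emph{Proof of (iii).} Let $\frB=\PP^1_R$. Every $\PP_\tau$ with $\dim\tau^1=1$ surjects onto $\PP^1$, so by Lemma~\ref{lem:fibre} there is only one component $\cP_\frD$. All the segments $\tau^1$ then have the same length, and we rescale $\ell$ to take the values $0$ and $1$.

Consider the graph formed by the vertices of $\cP$ and the edges of weight zero. By the local models, its connected components correspond to those of the central fibre of the normalisation of $\{t_1=0\}$. That fibre is reduced, so they also correspond to the geometric components of the closed fibre of $\frX_\cT$. The two ends of a segment $\tau^1$ determine an unordered pair of these components, which is constant on $\cP_\frD$. Every component occurs in this pair, because $B$ is connected. So there are at most two.

Suppose there are two, $\frZ^0$ and $\frZ^1$. Take $\frX$ of weight $\ell$ and subdivide at the end of each segment which belongs to $\frZ^0$. Both components become $\QQ$-Cartier, since their sum is Cartier. As in (i) we obtain an orbifold $1$-Tyurin degeneration. Its double locus is birational to the generic fibre $\frD_\eta$ of $\frD$, so it is connected.

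Suppose there is one. Take $\frX$ of weight $2\ell$ and use the modification from (i). The exceptional divisor is normal with connected fibres over $\frD_\eta$, so the closed fibre now has two components. Their intersection is birational to the \'etale double cover of $\frD_\eta$ which parametrises the two branches. If it were not geometrically connected, the Mayer-Vietoris sequence would give $H^1(\cO)\neq0$ for the closed fibre. But toric modifications do not change the cohomology of the structure sheaf, and this group vanishes by semicontinuity from $X_0$. So in both cases we have an orbifold Tyurin degeneration.

Now suppose that the generic fibres of $\frX_\Delta$ and $\frD$ are smooth. Then all the cones $C(\Delta_1,\dots,\Delta_p)$ and $C(\bar\Delta_1,\dots,\bar\Delta_p)$ are unimodular. A cone of our subdivision with at most one vertical ray is unimodular, because $t_1$ has order one along that ray.

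Any other cone has two vertical rays. They are generated by adjacent lattice points of $\tau^1$, which form a basis of the lattice in the span of $C(\tau^1)$. Its remaining generators map to linearly independent lattice points of the Cayley polytope of the $\bar\Delta_i$. That polytope is a standard simplex, so these points are among its vertices, and the cone is unimodular. The same argument shows that the induced subdivision of $C(\bar\Delta_1,\dots,\bar\Delta_p)$ is trivial. Hence the total space is regular, the closed fibre is snc, and the double locus is $\frD_\eta$ or its \'etale double cover.

Finally, in a simple toric degeneration of dimension at most three we have $p\leq1$, and $\Delta_1$ is an elementary simplex of dimension at most two. It is therefore standard, and the generic fibre is smooth. This applies to $\frX_\Delta$ when $n\leq3$. For $n=2$, $\frD_\eta$ is a normal curve. For $n=3$ with simple fibre, $\frD$ is simple by Lemma~\ref{lem:fibre}, so $\frD_\eta$ is smooth.
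\end{proof}

We end by observing that a single rational polyhedral cone, the cone of weights, indexes both sides of the correspondence.

\begin{cor}
Let $\frX_\Delta$ and $\mX$ be a mirror pair of projective simple Calabi-Yau toric degenerations, and suppose that $\mX$ has vanilla central fibre. Then every nef line bundle on $\mX$ is semiample. If $H^2(B,\CC)=0$, then every weight has a positive multiple which is both the weight of $f^*\cO(1)$ for a fibration $f$ of $\mX$, and the weight of a two-parameter toric degeneration extending a base change of $\frX_\Delta$.
\end{cor}

\begin{proof}
Take a weight for which all barycentres are lattice points, and let $L_0$ be its vanilla line bundle. For each $j$, the sums of the monomials at the barycentres of the $j$-dimensional faces of the $\tau^1$ glue to a section of $L_0$. On $\PP_\tau^\circ$ the section with $j=\dim\tau^1$ is a single monomial. So $L_0$ is globally generated.

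A line bundle of weight zero on $\check X_0$ is trivial on each stratum, so it is given by an element of the finite group $H^1(B,\CC^*)$. Hence every nef line bundle on $\check X_0$ is semiample, and Theorem~\ref{thm:lift} gives the first statement. If $H^2(B,\CC)=0$ then $L_0$ extends to $\mX$. The second statement now follows from the first and Theorem~\ref{thm:exist}.
\end{proof}

\end{document}
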